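\documentclass[11pt]{article}
\usepackage[margin=21mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{\vspace{-1cm}Explicit Hypergraphs without Small Even Covers\\ via Point Counting over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An even cover is a nonempty set of hyperedges in which all degrees are even. Feige's conjecture on the number of hyperedges that force a small even cover is now a theorem. In the other direction, Hsieh, Kothari, Mohanty, Munh\'a Correia and Sudakov asked for explicit hypergraphs that have many hyperedges and no small even cover. The usual derandomization of the random construction needs time $n^{\Theta(g)}$ to exclude even covers of size $g$, so it is efficient only for constant $g$.

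We solve this problem in the dense range. For every fixed $k\ge3$ and all $\log n\le D\le\sqrt n$, we construct in deterministic polynomial time a $k$-uniform hypergraph with $n$ vertices, at least $Dn^{k/2}$ hyperedges and no even cover of size at most $\log n/\log D$. For even $k$ this size is best possible up to a constant factor. At the threshold of $Cn^{k/2}$ hyperedges we come within a factor $O(\log\log n)$ of the hypergraph Moore bound for every $k$. We also obtain explicit hypergraphs of constant uniformity with any polynomial number of hyperedges and any polylogarithmic girth. The proofs rest on a general derandomization of the deletion method for configurations of up to $\log n/\log\log n$ hyperedges, in which conditional expectations are evaluated exactly by $2$-adic point counting.
\end{abstract}

\section{Introduction}

A nonempty set $S$ of hyperedges of a hypergraph $\cH$ is an \emph{even cover} if every vertex lies in an even number of members of $S$. The \emph{girth} of $\cH$ is the size of its smallest even cover. This paper is about constructing $k$-uniform hypergraphs, with $k$ fixed, that have both many hyperedges and large girth. We call a construction \emph{explicit} if it runs in deterministic time polynomial in the number of vertices.

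\paragraph{Even Covers and Sparse Matrices} Consider the incidence matrix over $\F_2$ of a $k$-uniform hypergraph with $n$ vertices and $m$ hyperedges. The girth exceeds $g$ exactly when every $g$ columns are linearly independent. Such a matrix is a parity check matrix of column weight $k$ for a code of distance greater than $g$. Its transpose stretches $n$ random bits into $m$ bits that are $g$-wise independent, each being the sum of only $k$ inputs. The extremal problem for these matrices was studied by Lefmann, Pudl\'ak and Savick\'y~\cite{LPS} and by Naor and Verstra\"ete~\cite{NV}.

\paragraph{The Hypergraph Moore Bound} For graphs, the girth is bounded in terms of the average degree by the theorem of Alon, Hoory and Linial~\cite{AHL}. Feige~\cite{Feige} conjectured that, for a suitable $C=C(k)$, any $Cn(n/\ell)^{k/2-1}$ hyperedges contain an even cover of size $O(\ell\log n)$. This was proved with additional logarithmic factors by Guruswami, Kothari and Manohar~\cite{GKM}, and these factors were reduced in~\cite{HKM} and~\cite{HKMMS}. The conjecture was then established in full by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW} and by Schmidhuber and Hastings~\cite{SH}. In particular, $Cn^{k/2}$ hyperedges force girth $O(\log n)$. We refer to $m\ge n^{k/2}$ as the \emph{dense range}.

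\paragraph{Explicit Constructions} Hsieh, Kothari, Mohanty, Munh\'a Correia and Sudakov~\cite{HKMMS} asked for explicit hypergraphs that match this upper bound. The benchmark is the random construction. In the dense range, one samples hyperedges at random and deletes those in small even covers. For fixed even $g$ this leaves $\Omega(n^{k/2+k/(2g-2)})$ hyperedges and girth greater than $g$, see~\cite{LPS}. Logarithmic improvements, together with deterministic algorithms for fixed $g$, appear in~\cite{BHL}.

The standard ways to make such arguments deterministic examine all potential even covers, and so take time $n^{\Theta(g)}$. For graphs this difficulty does not arise, since short cycles can be found by breadth-first search. For $k\ge3$ no comparable search procedure is known. We are not aware of an earlier explicit construction with fixed $k\ge3$, at least $n^{1+\varepsilon}$ hyperedges and girth tending to infinity.

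\paragraph{Unbalanced Expanders} If every set $S$ of at most $g$ hyperedges covers more than $k|S|/2$ vertices, then the girth exceeds $g$. So the question is closely tied to the problem of constructing bipartite expanders with constant left degree and polynomial imbalance. The expanders of Guruswami, Umans and Vadhan~\cite{GUV} have polylogarithmic degree. For constant degree, a uniformly random graph fails to expand with inverse polynomial probability. Applebaum and Kachlon~\cite{AK} gave a sampler that fails with probability $n^{-\omega(1)}$, by designing a distribution for which non-expanding sets of slowly growing size can be excluded efficiently.

\subsection{Our Results}

Our main theorem attains the bound of the deletion method, in time bounded by a polynomial that does not depend on $g$.

\begin{thm}\label{thm:main}
For every $k\ge3$ there are $c>0$ and a deterministic algorithm with the following property. Given a sufficiently large $n$ and an integer $2\le g\le\log n/\log\log n$, it runs in time $n^{O_k(1)}$ and outputs a $k$-partite $k$-uniform hypergraph on $n$ vertices with at least
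\[
c\,n^{k/2}\cdot\frac{n^{k/(2g-2)}}{g^{k/2-1}}
\]
hyperedges and no even cover of size at most $g$.
\end{thm}

\noindent In terms of the number of hyperedges, this reads as follows.

\begin{cor}\label{cor:dense}
Fix $k\ge3$. For all sufficiently large $n$ and all $\log n\le D\le\sqrt n$, there is an explicit $k$-partite $k$-uniform hypergraph on $n$ vertices with at least $Dn^{k/2}$ hyperedges and girth greater than $\log n/\log D$.
\end{cor}

\noindent For even $k$, every hypergraph with this many hyperedges has girth at most $k\log n/\log D+2$ (Lemma~\ref{lem:upper}). The corollary is therefore tight up to a constant factor. For every $k\ge 3$, the case $D=\log n$ gives more than $Cn^{k/2}$ hyperedges and girth greater than $\log n/\log\log n$. This answers the question of~\cite{HKMMS} for bounded $\ell$ up to a factor $O(\log\log n)$ in the girth, a factor which the non-constructive deletion method also loses. We do not resolve that question for large $\ell$, such as $\ell=n^{\delta}$.

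The same method gives lossless expansion for sets of almost logarithmic size.

\begin{thm}\label{thm:expander}
Fix an integer $d$ and reals $0<\varepsilon<1$ and $1<A<\varepsilon d$. For all sufficiently large $n$ there is an explicit bipartite graph with at least $n^A$ left vertices, all of degree $d$, and $n$ right vertices, in which every set $S$ of at most $\log n/\log\log n$ left vertices has at least $(1-\varepsilon)d|S|$ neighbors.
\end{thm}

\noindent At the price of a larger constant uniformity, we can reach any polylogarithmic girth.

\begin{thm}\label{thm:polylog}
Fix $A,B\ge1$ and $0<\delta<1$.
\begin{enumerate}
\item[(i)] There is a $k$ such that, for all sufficiently large $n$, there is an explicit $k$-uniform hypergraph with $n$ vertices, at least $n^A$ hyperedges and girth greater than $(\log n)^B$.
\item[(ii)] There are a $k$ and a randomized polynomial-time algorithm that, for all sufficiently large $n$, outputs a $k$-uniform hypergraph with $n$ vertices and at least $n^A$ hyperedges whose girth exceeds $n^\delta$ with probability at least $1-2^{-(\log n)^B}$.
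\end{enumerate}
\end{thm}

\paragraph{Counting configurations without listing them} We index the hyperedges by points of a vector space over $\F_q$, where $q=n^{\Theta(1)}$ is a power of $2$, and compute their vertices by random polynomials of degree less than $g$. Random polynomials are a familiar source of extremal graphs, notably through the work of Bukh~\cite{Bukh}. We use them for an algorithmic reason. However many coefficients have been fixed, the conditional expectation of our count of small even covers is a sum of numbers of solutions of polynomial systems. These systems have degree $O(g^2)$ and only $O(g)$ unknowns. Listing their solutions takes time $q^{\Theta(g)}$. But by the $p$-adic method of Dwork~\cite{Dwork}, made algorithmic by Lauder and Wan~\cite{LW}, the solutions can be \emph{counted} in time $(g\log q)^{O(g)}$. This is polynomial in $n$ for $g\le\log n/\log\log n$, which is also the order of the girth that the deletion method gives at the bottom of the dense range.

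Fast point counting is a known tool. Our contribution is to use it to run the method of conditional expectations, which gives the general Theorem~\ref{thm:deletion}.

\section{Preliminaries}

\subsection{Notation and definitions}

Logarithms are to base $2$. We describe a $k$-partite $k$-uniform multihypergraph by a set $X$ of hyperedges and maps $\pi_i:X\to V_i$ for $i\in[k]$, where the \emph{parts} $V_1,\dots,V_k$ are regarded as disjoint. The hyperedge $x$ consists of the vertices $\pi_1(x),\dots,\pi_k(x)$. We call such an object a \emph{$k$-system}. Two hyperedges with the same vertices form an even cover, so a $k$-system of girth greater than $2$ is an ordinary hypergraph.

\begin{defn}
A \emph{pattern} of size $s$ is a $k$-tuple $F=(\cP_1,\dots,\cP_k)$ of partitions of $[s]$. We write $|F|=s$, and we define its \emph{rank} as
\[
\rk(F)=\sum_{i=1}^k\bigl(s-|\cP_i|\bigr),
\]
where $|\cP_i|$ is the number of blocks. A \emph{copy} of $F$ in a $k$-system is a sequence of distinct hyperedges $x_1,\dots,x_s$ such that $\pi_i(x_u)=\pi_i(x_w)$ whenever $u$ and $w$ lie in the same block of $\cP_i$. Further coincidences are allowed. A family of patterns is \emph{symmetric} if, for each $s$, its members of size $s$ are closed under permuting $[s]$.
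\end{defn}

\noindent There are at most $s^{ks}$ patterns of size $s$.

\subsection{Standard tools}

The first lemma is the upper bound against which we compare Corollary~\ref{cor:dense}. The reduction to graphs is well known, see~\cite{NV,Feige}.

\begin{lem}\label{lem:upper}
Let $k$ be even and $D\ge2$. A $k$-uniform hypergraph with $n$ vertices and at least $Dn^{k/2}$ hyperedges has girth at most $k\log n/\log D+2$.
\end{lem}
\begin{proof}
Split each hyperedge into two halves and join the halves by an edge. This gives a simple graph on at most $n^{k/2}$ vertices with average degree at least $2D$. By~\cite{AHL}, a graph on $n'$ vertices with average degree $d>2$ has a cycle of length at most $2\lceil\log_{d-1}n'\rceil$. The hyperedges along a cycle form an even cover, and $2D-1\ge D$.
\end{proof}

\noindent The second is the usual construction of limited independence.

\begin{lem}\label{lem:indep}
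Let $K$ be a finite extension of $\F_q$ and let $L:K\to\F_q^\beta$ be a surjective $\F_q$-linear map. If $P\in K[Z]$ is a uniformly random polynomial of degree less than $g$, then the values of $L\circ P$ at any $s\le g$ distinct points are independent and uniform in $\F_q^\beta$.
\end{lem}
\begin{proof}
By interpolation, the linear map from $P$ to its $s$ values is onto $K^s$. A surjective linear map sends the uniform distribution to the uniform distribution.
\end{proof}

\section{Counting solutions in characteristic two}\label{sec:count}

In this section $q=2^a$, and $\F_q$ is given as $\F_2[z]/(\varphi)$ for an irreducible $\varphi$ of degree $a$. An algorithm as in the next lemma was first given by Lauder and Wan~\cite{LW}. Since the dependence on the number of variables is essential for us, we include a full proof. It follows the elementary form of the trace formula due to Harvey~\cite{Harvey}.

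\begin{lem}\label{lem:count}
Let $v,d\ge1$. The number of zeros in $\F_q^v$ of a polynomial $f\in\F_q[X_1,\dots,X_v]$ of degree at most $d$ can be computed deterministically in time $(2avd)^{O(v)}$.
\end{lem}
\begin{proof}
By summing over the $2^v$ choices of which coordinates vanish, it suffices to compute the number $Z$ of zeros in $(\F_q^\times)^v$. Put $\lambda=av+1$. As $Z<2^\lambda$, it is enough to find $Z$ modulo $2^\lambda$.

\medskip\noindent\emph{Lifting the field.}
Let $\tilde\varphi$ be a monic integer lift of $\varphi$ of degree $a$, and let $R=(\Z/2^\lambda\Z)[z]/(\tilde\varphi)$. Then $R$ contains $\Z/2^\lambda\Z$, we have $R/2R=\F_q$, and arithmetic in $R$ takes time polynomial in $a$ and $\lambda$. Since $2$ is nilpotent in $R$, every element outside $2R$ is a unit. The reduction map $R^\times\to\F_q^\times$ is onto, and its kernel $1+2R$ has order a power of $2$. As $q-1$ is odd, there is a subgroup $\mu\le R^\times$ that reduces isomorphically onto $\F_q^\times$.

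Let $\omega$ generate $\mu$. If $q-1\nmid j$, then $\omega^j-1$ is a unit that annihilates $\sum_{x\in\mu}x^j$, so this sum is zero. Hence, for an exponent vector $e\in\Z_{\ge0}^v$,
\begin{equation}\label{eq:orth}
\sum_{x\in\mu^v}x^e=
\begin{cases}
(q-1)^v&\text{if }e\in(q-1)\Z^v,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\noindent\emph{An indicator for the zeros.}
For $0\le i<a$, raise every coefficient of $f$ to the power $2^i$, and let $F_i\in R[X_1,\dots,X_v]$ be any lift of the result that has degree at most $d$. Define
\[
G(X)=\prod_{i=0}^{a-1}F_i\bigl(X_1^{2^i},\dots,X_v^{2^i}\bigr).
\]
The algorithm never expands this product. If $x\in\mu^v$ reduces to $\bar x$, then $G(x)$ reduces to $\prod_i f(\bar x)^{2^i}=f(\bar x)^{q-1}$. Thus $G(x)\in2R$ when $f(\bar x)=0$, and $1-G(x)\in2R$ otherwise. Let
\[
\Phi(Y)=\sum_{j=0}^{\lambda-1}\binom{2\lambda-1}{j}Y^j(1-Y)^{2\lambda-1-j}\in\Z[Y].
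\]
Then $(1-Y)^\lambda$ divides $\Phi$, and by the binomial theorem $Y^\lambda$ divides $1-\Phi$. As $2^\lambda=0$ in $R$, it follows that $\Phi(G(x))$ equals $1$ if $f(\bar x)=0$ and equals $0$ otherwise. So $Z=\sum_{x\in\mu^v}\Phi(G(x))$ in $R$. It remains to compute the sums
\[
S_j=\sum_{x\in\mu^v}G(x)^j\qquad(0\le j<2\lambda).
\]

\noindent\emph{Following the carries.}
Fix $j$. Put $b=2\lambda d$ and $\Omega=\{0,\dots,b\}^v$. Let $h_i(e)$ be the coefficient of $X^e$ in $F_i^j$, with $h_i(e)=0$ if $e$ has a negative entry. Then $h_i$ is supported on $\Omega$, and \eqref{eq:orth} gives
\begin{equation}\label{eq:sum}
S_j=(q-1)^v\sum\prod_{i=0}^{a-1}h_i(e_i),
\end{equation}
where the sum is over all $(e_0,\dots,e_{a-1})\in\Omega^a$ with $\sum_i2^ie_i\in(q-1)\Z^v$. Define $\Omega\times\Omega$ matrices over $R$ by
\[
M_i(c,c')=h_i(2c'-c).
\]
We claim that the sum in \eqref{eq:sum} equals $\tr(M_0M_1\cdots M_{a-1})$.

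A term of the trace is indexed by $c_0,\dots,c_a\in\Omega$ with $c_a=c_0$. It equals $\prod_ih_i(e_i)$, where $e_i=2c_{i+1}-c_i$, and it vanishes unless all $e_i$ lie in $\Omega$. By telescoping, $\sum_i2^ie_i=(q-1)c_0$. So the $e_i$ satisfy the condition in \eqref{eq:sum}, and they determine $c_0$ and hence all the $c_i$.

Conversely, suppose that $e_0,\dots,e_{a-1}\in\Omega$ and $\sum_i2^ie_i=(q-1)c_0$ with $c_0\in\Z^v$. Then $c_0\in\Omega$, because $\sum_i2^i=q-1$. Define $c_{i+1}=(c_i+e_i)/2$ recursively. All entries of these vectors lie in $[0,b]$, and
\[
2^ic_i=c_0+\sum_{t<i}2^te_t=qc_0-\sum_{t\ge i}2^te_t\qquad(0\le i\le a).
\]
The right-hand side is divisible by $2^i$, so $c_i\in\Omega$. Taking $i=a$ shows that $c_a=c_0$. This proves the claim.

Finally, $|\Omega|=(2\lambda d+1)^v=(2avd)^{O(v)}$. The powers $F_i^j$, the matrices $M_i$ and their product can all be computed in time polynomial in $|\Omega|$, $a$ and $\lambda$.
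\end{proof}

\begin{cor}\label{cor:count}
The number of common zeros in $\F_q^v$ of $r\ge1$ polynomials of degree at most $d$ can be computed deterministically in time $(2avdr)^{O(v)}$.
\end{cor}
\begin{proof}
The $\F_2$-linear map $y\mapsto y^2+y$ on $\F_q$ has a nontrivial kernel, so by linear algebra we can find $\theta$ outside its image. The form $U^2+UV+\theta V^2$ then vanishes on $\F_q^2$ only at the origin. It therefore merges two equations into one equation of at most twice the degree. Merging along a binary tree of depth $\lceil\log r\rceil$ gives one polynomial of degree at most $2rd$ with the required zero set. Now apply Lemma~\ref{lem:count}.
\end{proof}

\section{The deletion method in polynomial time}\label{sec:deletion}

Suppose that each of $m$ hyperedges chooses its vertices uniformly and independently from $k$ parts of size $N$. The expected number of copies of a pattern $F$ is then at most $m^{|F|}N^{-\rk(F)}$. For a symmetric family $\cF$, the usual first moment bound on the number of hyperedges that lie in a copy of a member of $\cF$ is
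\[
\mathcal{E}(\cF)=\sum_{F\in\cF}\frac{m^{|F|}\,N^{-\rk(F)}}{(|F|-1)!}.
\]
We show that this bound can be met deterministically.

\begin{thm}\label{thm:deletion}
Fix positive integers $k,\alpha,\beta$. There is a deterministic algorithm with the following property. Its input consists of $q=2^a$, integers $1\le T\le q^\alpha$ and $g\ge2$, and a symmetric family $\cF$ of patterns with sizes between $2$ and $g$. Put $N=q^\beta$ and $m=Tq^\alpha$. The algorithm runs in time
\[
q^{O(1)}\cdot T^g\cdot(ag)^{O(g)}
\]
and outputs a $k$-system with parts of size $N$ and at least $m-\mathcal{E}(\cF)$ hyperedges that contains no copy of any member of $\cF$. The implied constants depend only on $k,\alpha,\beta$.
\end{thm}
\begin{proof}
Let $r=2\alpha+\beta$. By exhaustive search, in time $q^{O(1)}$, construct $\F_q$ and an extension $K$ of degree $r$. Fix a basis and identify $K$ with $\F_q^\alpha\times\F_q^\alpha\times\F_q^\beta$. Let $L:K\to\F_q^\beta$ be the projection to the last factor. Choose any $\cT\subseteq\F_q^\alpha$ of size $T$, and let
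\[
X=\F_q^\alpha\times\cT\times\{0\}\subseteq K,
\]
so that $|X|=m$. Each array $\Lambda=(\lambda_{i,j})\in K^{k\times g}$ defines a $k$-system $\cH_\Lambda$ on the hyperedge set $X$. Its parts are copies of $\F_q^\beta$, and its maps are
\[
\pi_i(x)=L\Bigl(\sum_{j=0}^{g-1}\lambda_{i,j}\,x^j\Bigr)\qquad(i\in[k]).
\]
Let $c_F(\Lambda)$ be the number of copies of $F$ in $\cH_\Lambda$, and put
\[
W(\Lambda)=\sum_{F\in\cF}\frac{c_F(\Lambda)}{(|F|-1)!}.
\]
Call a hyperedge \emph{bad} if it lies in a copy of a member of $\cF$. If one ordering of a set of $s$ hyperedges is a copy of a member of $\cF$, then by symmetry so is each of its $s!$ orderings. Such a set contributes at least $s$ to $W$. Hence there are at most $W(\Lambda)$ bad hyperedges.

Let $\Lambda$ be uniformly random. By Lemma~\ref{lem:indep}, a given sequence of $|F|$ distinct hyperedges is a copy of $F$ with probability exactly $N^{-\rk(F)}$. Therefore $\E[W]\le\mathcal{E}(\cF)$.

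We regard $\Lambda$ as a list of $M=kgr$ coordinates in $\F_q$. The main step is the following.

\begin{claim}\label{claim:cond}
Given $0\le t\le M$ and values for the first $t$ coordinates of $\Lambda$, the conditional expectation of $W$ can be computed exactly in time $T^g(ag)^{O(g)}$.
\end{claim}
\begin{proof}
Fix $F=(\cP_1,\dots,\cP_k)\in\cF$ of size $s$, and fix $\tau=(\tau_1,\dots,\tau_s)\in\cT^s$. Write $x_u=(y_u,\tau_u,0)$ for $u\in[s]$. We take as unknowns the coordinates of $y_1,\dots,y_s\in\F_q^\alpha$ together with the $M-t$ unspecified coordinates of $\Lambda$. There are at most $\alpha g+M=O(g)$ unknowns.

Let $\Sigma$ be the system of equations $\pi_i(x_u)=\pi_i(x_w)$, taken for each $i\in[k]$ and each pair $u,w$ of consecutive elements of a block of $\cP_i$. Multiplication in $K$ is bilinear over $\F_q$. So each coordinate of $\lambda_{i,j}x_u^j$ is a polynomial of degree at most $j+1\le g$ in the unknowns. Thus $\Sigma$ consists of at most $\beta kg$ equations over $\F_q$, each of degree at most $g$. Let $\Sigma'$ be obtained from $\Sigma$ by adding the equation
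\[
\prod_{1\le u<w\le s}(x_u-x_w)=0
\]
in $K$. This amounts to $r$ more equations over $\F_q$, each of degree at most $g^2$.

Let $n(F,\tau)$ be the number of solutions of $\Sigma$ minus the number of solutions of $\Sigma'$. It counts the solutions of $\Sigma$ in which $x_1,\dots,x_s$ are distinct. Hence $\sum_\tau n(F,\tau)$ is the sum of $c_F(\Lambda)$ over all $q^{M-t}$ completions $\Lambda$, and the conditional expectation of $W$ equals
\[
q^{-(M-t)}\sum_{F\in\cF}\ \sum_{\tau\in\cT^{|F|}}\frac{n(F,\tau)}{(|F|-1)!}.
\]
A polynomial of degree at most $g^2$ in $O(g)$ unknowns has $g^{O(g)}$ coefficients, so both systems can be written down in time $(ag)^{O(g)}$. By Corollary~\ref{cor:count}, their solutions can be counted in time $(ag)^{O(g)}$ as well. There are at most $g^{kg+1}T^g$ pairs $(F,\tau)$, and the claim follows.
\end{proof}

We now fix the coordinates of $\Lambda$ one at a time. At each step we try all $q$ values and keep one that minimizes the conditional expectation of $W$. This expectation never increases. After $Mq$ applications of Claim~\ref{claim:cond} we have an array with $W(\Lambda)\le\mathcal{E}(\cF)$.

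It remains to find the bad hyperedges of $\cH_\Lambda$. By symmetry of $\cF$, a hyperedge $x$ is bad if and only if some copy of a member of $\cF$ has $x_1=x$. For each of the $m\le q^{2\alpha}$ hyperedges $x$, we count such copies as in the proof of the claim, with $t=M$ and with $x_1=x$ substituted. We then delete all bad hyperedges. At least $m-\mathcal{E}(\cF)$ hyperedges remain, they contain no copy of a member of $\cF$, and the total time is as stated.
\end{proof}

\section{Even covers and expansion}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $q=2^a$ be the largest power of $2$ with $kq^2\le n$. We apply Theorem~\ref{thm:deletion} with $\alpha=k$ and $\beta=2$, so that $N=q^2>n/4k$. Choose $\gamma=\gamma(k)\in(0,1)$ so small that
\begin{equation}\label{eq:gamma}
\sum_{s\ge2}e\,s^{k/2}(e\gamma)^{s-1}\le\frac12,
\end{equation}
and set
\[
T_0=\gamma\,\frac{N^{k/(2g-2)}}{g^{k/2-1}},\qquad T=\lfloor T_0\rfloor,\qquad m=Tq^k=TN^{k/2}.
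\]
Since $g\ge2$, we have $N^{k/(2g-2)}\ge(4k)^{-k/2}n^{k/(2g-2)}$. Since $g\le\log n/\log\log n$, we also have $n^{k/(2g-2)}\ge(\log n)^{k/2}$. Hence $T_0\ge\gamma(4k)^{-k/2}\log n\ge1$ for large $n$, and so $T\ge T_0/2$. In the other direction, $T\le N^{k/2}=q^k$ and $T^g\le N^{kg/(2g-2)}\le n^k$.

Let $\cF$ consist of the patterns of even size $s\le g$ in which each of the $k$ partitions is a perfect matching of $[s]$. This family is symmetric. In an even cover of a $k$-system, the hyperedges through each vertex can be split into pairs. So every even cover of size at most $g$, listed in any order, is a copy of a member of $\cF$.

A member of $\cF$ of size $s$ has rank $ks/2$, and $m^sN^{-ks/2}=T^s$. There are at most $s^{ks/2}$ such members. Using $(s-1)!\ge(s/e)^s/s$, their total contribution to $\mathcal{E}(\cF)$ is at most
\begin{align*}
s\bigl(eTs^{k/2-1}\bigr)^s
&=e\,s^{k/2}\,T\,\bigl(eTs^{k/2-1}\bigr)^{s-1}\\
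&\le e\,s^{k/2}\,T\,\bigl(e\gamma N^{k/(2g-2)}\bigr)^{s-1}
\ \le\ e\,s^{k/2}(e\gamma)^{s-1}\,m,
\end{align*}
where both inequalities use $s\le g$. By \eqref{eq:gamma}, $\mathcal{E}(\cF)\le m/2$.

Theorem~\ref{thm:deletion} therefore gives a $k$-system of girth greater than $g$ with at least
\[
\frac m2\ \ge\ \frac{T_0N^{k/2}}4\ \ge\ \frac{\gamma}{4(4k)^k}\,n^{k/2}\cdot\frac{n^{k/(2g-2)}}{g^{k/2-1}}
\]
hyperedges. It has no repeated hyperedges, as $g\ge2$, and we add isolated vertices to reach exactly $n$. Finally, $a,g\le\log n$, so the running time is at most $n^{O(1)}(\log n)^{O(g)}=n^{O(1)}$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Take $g=\lfloor\log n/\log D\rfloor$, which lies between $2$ and $\log n/\log\log n$. Then $n^{k/(2g-2)}\ge D^{k/2}$ and $g\le D/\log\log n$. Theorem~\ref{thm:main} gives at least $c(\log\log n)^{k/2-1}Dn^{k/2}$ hyperedges. Since $k\ge3$, this exceeds $Dn^{k/2}$ for large $n$.
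\end{proof}

\subsection{Proof of Theorem~\ref{thm:expander}}

By decreasing $\varepsilon$ slightly, we may assume that it is rational. Fix positive integers $\alpha,\beta$ with $A<\alpha/\beta<\varepsilon d$, and let $q$ be the largest power of $2$ with $dq^\beta\le n$. We apply Theorem~\ref{thm:deletion} with $k=d$, $T=1$ and $g=\lfloor\log n/\log\log n\rfloor$. Let $\cF$ be the symmetric family of patterns $F$ with $2\le|F|\le g$ and $\rk(F)>\varepsilon d|F|$. For large $n$,
\[
\mathcal{E}(\cF)\le\sum_{s\ge2}\bigl(g^d\,q^{\alpha-\beta\varepsilon d}\bigr)^s<1.
\]
So in polynomial time we obtain a $d$-system with $q^\alpha\ge n^A$ hyperedges and no copy of a member of $\cF$.

Take its incidence graph, with the hyperedges on the left, and pad the right side to size $n$. Suppose that a set $S$ of $s\le g$ hyperedges has fewer than $(1-\varepsilon)ds$ neighbors. Then $s\ge2$. List $S$ in any order, and let $\cP_i$ be its partition into the fibers of $\pi_i$. The number of neighbors of $S$ is $\sum_i|\cP_i|$, so $(\cP_1,\dots,\cP_d)$ has rank greater than $\varepsilon ds$. Thus $S$ is a copy of a member of $\cF$, a contradiction. \qed

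\section{Polylogarithmic girth}

To go further we use two classical operations, the tensor product of codes and the product of parity check matrices. The first increases the girth, and the second restores the density.

\begin{lem}\label{lem:product}
Let $\cH$ be a $k$-system with $m$ hyperedges, parts of size at most $N$ and girth at least $g$. For each fixed $h$, one can construct from it in polynomial time an $hk$-system with $m^h$ hyperedges, parts of size at most $Nm^{h-1}$ and girth at least $g^h$.
\end{lem}
\begin{proof}
Let $X$ be the hyperedge set of $\cH$. The new hyperedge set is $X^h$. For $j\in[h]$ and $i\in[k]$, the $(j,i)$-th map applies $\pi_i$ to the $j$-th coordinate and keeps the other coordinates. An even cover $S\subseteq X^h$ meets each axis-parallel line either in the empty set or in an even cover of $\cH$, which has at least $g$ elements.

Any nonempty $S\subseteq X^h$ that meets every axis-parallel line in $0$ or at least $g$ points has at least $g^h$ elements. Indeed, its first coordinate takes at least $g$ values, and by induction each nonempty slice with fixed first coordinate has at least $g^{h-1}$ elements.
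\end{proof}

\begin{lem}\label{lem:compose}
Let $\cH$ be a $k$-system and $\cH'$ a $k'$-system, both of girth greater than $g$. Suppose that no part of $\cH$ is larger than the hyperedge set of $\cH'$. Then one can construct in polynomial time a $kk'$-system of girth greater than $g$ that has the same hyperedge set as $\cH$, and whose parts are copies of the parts of $\cH'$.
\end{lem}
\begin{proof}
Identify each part of $\cH$ with a set of hyperedges of $\cH'$, and use the maps $\pi'_j\circ\pi_i$, each into its own part. Suppose that $S$ is an even cover of the new system with $|S|\le g$. For $i\in[k]$, let $O_i$ be the set of vertices in the $i$-th part of $\cH$ that have odd degree in $S$. Then $|O_i|\le g$, and $O_i$ is either empty or an even cover of $\cH'$. So every $O_i$ is empty. This means that $S$ is an even cover of $\cH$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
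(i) Put $h=\lceil B\rceil+2$ and $\eta=1/4h$. For large $M$, let $u=\lceil M^{1/2h}\rceil$. Corollary~\ref{cor:dense}, applied with $k=4$, $u$ vertices and $D=\log u$, gives a $4$-system of girth greater than $\log u/\log\log u$. Keep exactly $u^2$ of its hyperedges, apply Lemma~\ref{lem:product}, and keep exactly $M$ of the resulting $u^{2h}$ hyperedges. We obtain, in time $M^{O(1)}$, a $4h$-system $\cH(M)$ with $M$ hyperedges. Its parts have size at most $u^{2h-1}\le M^{1-\eta}$, and its girth exceeds $(\log M)^{B+1}$.

Fix $t$ with $A(1-\eta)^t\le1/2$. Let $M_0=\lceil n^A\rceil$ and $M_{j+1}=\lceil M_j^{1-\eta}\rceil$. For $j\le t$ we have $\log M_j=\Theta(\log n)$, so each $\cH(M_j)$ has girth greater than $(\log n)^B$. Combine $\cH(M_0),\dots,\cH(M_{t-1})$ by repeated use of Lemma~\ref{lem:compose}. The result has $M_0$ hyperedges, girth greater than $(\log n)^B$, and $k=(4h)^t$ parts of size at most $M_t=O(\sqrt n)$. For large $n$ it has no repeated hyperedges and at most $n$ vertices, and we add isolated vertices as needed.

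(ii) Apply (i) with $A+1$ and $B+1$ in place of $A$ and $B$, and discard surplus hyperedges. This gives a hypergraph with $\lfloor n/2\rfloor$ vertices, exactly $m=\lceil n^A\rceil$ hyperedges and girth greater than $g=(\log n)^B$. Fix an integer $k'>2A/(1-\delta)$. Add $k'$ new parts of size $u$, where $u$ is the largest power of $2$ not exceeding $n/2k'$. Extend each hyperedge by an independent uniformly random vertex from each new part.

The extended hypergraph still has no even cover of size at most $g$. A given set of $s$ hyperedges has all degrees even in a given new part with probability at most $(s/u)^{s/2}$, by a union bound over pairings. For large $n$, the probability of an even cover of size at most $n^\delta$ is therefore at most
\[
\sum_{g<s\le n^\delta}\Bigl(m\,(n^\delta/u)^{k'/2}\Bigr)^s\le\sum_{s>g}4^{-s}\le2^{-g}.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

We have shown that, in the dense range, the girth given by the deletion method can be attained up to a constant factor in deterministic polynomial time. Three questions remain open.

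\begin{itemize}
\item \textbf{Polynomial Girth:} The main outstanding case of the question in~\cite{HKMMS} is $\ell=n^{\delta}$. Even for large fixed $k$, we cannot construct $n^{1+\varepsilon}$ hyperedges with girth $n^{\delta}$. Our algorithm takes time exponential in the size of the excluded configurations, so this would need a further idea.

\item \textbf{The Girth at the Threshold:} With $Cn^{k/2}$ hyperedges and $k\ge3$, the largest possible girth lies between $\log n/\log\log n$ and $O(\log n)$. The loss in the lower bound comes from the $g^{\Theta(g)}$ possible shapes of an even cover of size $g$, and it is already present in the random construction. We do not know which bound is closer to the truth.

\item \textbf{Local Computation:} Before the deletion step, the hypergraph $\cH_\Lambda$ is specified by $O(g\log n)$ bits, and each hyperedge can be computed from them in polylogarithmic time. Our search for these bits takes polynomial time. It would be interesting to find suitable coefficients in time $(\log n)^{O(1)}$.
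\end{itemize}

\end{document}
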